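\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pn}{\mathbb{P}_n}

\begin{document}

\title[Spatial series regression by Poissonization]{A short proof of the optimal uniform rate for spatial series ridge regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurisu and Matsuda showed that spline and wavelet ridge estimators of a spatial trend attain the optimal uniform rate when a $\beta$-mixing random field is observed at random sites. We give a short, self-contained proof under weaker assumptions. An exchangeability argument replaces the sample size by a Poisson variable, which removes the difficulty caused by the random number of sites in each block. The rate then follows from one identity for the coefficients of the estimator. The method also gives uniform rates and a central limit theorem for general sieves. An example shows that the known formula for the asymptotic variance requires an extra condition.
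\end{abstract}

\maketitle

\section{Introduction}

Measurements in ecology, hydrology and climate research are seldom taken on a grid. A common model for such data, studied by Lahiri \cite{La03}, draws $n$ sites independently from a region of $\R^d$ whose volume $A_n$ grows with $n$. Under this design, Kurisu and Matsuda \cite{KM}, henceforth KM, proved that spline and wavelet ridge estimators of an $r$-smooth trend converge uniformly at the rate $(\log n/A_n)^{r/(2r+d)}$ (their Theorem 2.1). When $A_n\sim n$, this is the optimal rate of Stone \cite{St82}.

Our aim is to give a simpler proof of that theorem, with no loss of generality. The proof is Appendix \ref{app:main}, together with the three short lemmas proved in Appendix \ref{app:lemmas}. It uses no result of KM.

The closest earlier work, besides KM, is that of Chen and Christensen \cite{CC15} on time series, whose scheme KM adapt. Blocking arguments for random sites are developed in \cite{La03,KKS,KM22}; in particular, \cite{KKS} applies the independent-block method of Yu \cite{Yu94} conditionally on the sites, as we do in one step. Among recent contributions, Dette and Hu \cite{DH26} obtain uniform spline rates for sub-Gaussian fields observed at one fixed site per cell, and Peng \cite{Pe26} recovers the rates for i.i.d.\ data by local perturbations. Neither covers the present setting.

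Our contributions are as follows.
First, we remove the obstacle that KM single out, namely the random number of observations in a block. For fixed $n$, the block sums are linked through their counts even if the field is independent across blocks. We first make the field independent across blocks and then pass to a Poisson sample size, at the cost of a constant factor. The block sums become exactly independent, and two moments of each are all that we need. There are no small or boundary blocks to treat, and no almost sure bound on the counts. Poissonization is classical (\cite{Ka49}, \cite[Section 3.5]{VW96}), as is Poisson sampling of random fields \cite{Ka86,GP13}. What we add is its use for the fixed-$n$ design, through the exchangeability of the summands.

Second, we bound the $J$ coefficients of the estimator rather than its values. Noise, approximation error and penalty then appear in a single identity. This dispenses with both covering arguments of KM, the matrix Bernstein inequality, their perturbation lemma, and the projection theorems of \cite{Hu03,CC15}. We use instead Demko's bound for inverses of band matrices \cite{De77,DMS84}, which was applied to Gram matrices of local bases in \cite{CC15,CFF20}.

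Third, we apply the method to general sieves. We obtain the uniform rate, and a central limit theorem (CLT) normalized by the exact variance. The CLT of KM (their Theorem 2.2) uses a limiting variance, and we show that it fails as printed. We recover it under explicit additional conditions.

Section \ref{sec:results} states the results, Section \ref{sec:example} gives the counterexample, and Section \ref{sec:conclusion} concludes. Proofs are in the appendices.

\subsection{Notation}
The $\ell^1$, $\ell^2$ and $\ell^\infty$ norms of a vector are $|x|$, $\|x\|$ and $\|x\|_\infty$. Distances between sets are taken in $\ell^1$. For a matrix, $\|M\|$ is the spectral norm, $\|M\|_F$ the Frobenius norm, and $\|M\|_\infty$ the largest absolute row sum. For a function, $\|f\|_\infty$ is the supremum norm. We write $a_n\lesssim b_n$ for $a_n=O(b_n)$, and $a_n\sim b_n$ if also $b_n\lesssim a_n$. An underline or overline denotes a minimum or maximum over the coordinate index $j$. Dependence on $n$ is often suppressed.

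\section{Series trend estimators}\label{sec:results}

\subsection{Model and sampling design}
Let $R_0=[-1/2,1/2]^d$, $R_n=\prod_{j=1}^d[-A_{n,j}/2,A_{n,j}/2]$ and $A_n=\prod_jA_{n,j}$, where $\underline A_n=\min_jA_{n,j}\to\infty$. For $x\in\R^d$, write $x/A_n=(x_j/A_{n,j})_{j\le d}$. At sites $S_i\in R_n$, with $Z_i=S_i/A_n$, we observe
\[
Y_i=m_0(Z_i)+v_i,\qquad v_i=\eta(Z_i)e(S_i)+\sigma_\varepsilon(Z_i)\varepsilon_i,\qquad i=1,\dots,n .
\]
The trend $m_0$ is bounded and measurable, and $\eta,\sigma_\varepsilon$ are positive and continuous on $R_0$.

\begin{assumption}\label{as:basic}
Let $q>2$.
\begin{itemize}
\item[(i)] $A_n/n\to\kappa\in[0,\infty)$, and the $Z_i$ are i.i.d.\ with a bounded density $g$ on $R_0$.
\item[(ii)] The field $e$ is measurable and strictly stationary, with mean $0$, variance $1$ and $\E|e(0)|^q<\infty$. Its covariance function $\sigma_e$ is integrable on $\R^d$.
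\item[(iii)] The $\varepsilon_i$ are i.i.d.\ with mean $0$, variance $1$ and $\E|\varepsilon_1|^q<\infty$.
\item[(iv)] The sites, the field and the $\varepsilon_i$ are mutually independent.
\end{itemize}
\end{assumption}

These conditions are contained in KM's Assumptions 2.1, 2.2 and 2.5(i). We write $\|f\|_g^2=\int f^2g$ and $\Pn f=n^{-1}\sum_{i\le n}f(Z_i)$. For a scalar or vector function $f$ and a set $B\subset\R^d$, put
\[
T_k(f;B)=\sum_{i=1}^kf(Z_i)v_i1\{S_i\in B\},\qquad T_k(f)=T_k(f;R_n).
\]

\subsection{Dependence structure}
Let $\bar\alpha(\mathcal T_1,\mathcal T_2)$ and $\bar\beta(\mathcal T_1,\mathcal T_2)$ be the usual $\alpha$- and $\beta$-mixing coefficients between the restrictions of $e$ to $\mathcal T_1$ and $\mathcal T_2$. For finite sets, $\bar\beta$ is the total variation distance between the joint law and the product of the marginals. As in KM, $\alpha(a;b)$ and $\beta(a;b)$ are the suprema over pairs of sets at distance at least $a$, each a finite disjoint union of cubes of total volume at most $b$. Enclosing points in small cubes, we see that for finite $\mathcal T_1,\mathcal T_2\subset R_n$ at distance greater than $a$,
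\begin{equation}\label{eq:finite}
\bar\alpha(\mathcal T_1,\mathcal T_2)\le\alpha(a;A_n),\qquad \bar\beta(\mathcal T_1,\mathcal T_2)\le\beta(a;A_n).
\end{equation}
The next assumption involves a sequence $\xi\ge1$, which each result will specify.

\begin{assumption}\label{as:beta}
There are sequences $V\in[1,A_n]$ and $a\in(0,V^{1/d})$ such that
\[
\text{\rm(i)}\ \ \frac{A_n}{V}\,\beta(a;A_n)\to0,\qquad\qquad
\text{\rm(ii)}\ \ \xi\,V^{1-1/q}A_n^{1/q}\sqrt{\log n}\lesssim\sqrt{A_n}.
\]
\end{assumption}

\subsection{Uniform convergence rates}
All our uniform rates come from the following maximal inequality.

\begin{proposition}\label{pr:max}
Let Assumptions \ref{as:basic} and \ref{as:beta} hold. Let $F=(f_1,\dots,f_p)'$ be nonrandom, possibly depending on $n$, with $\log 2p\lesssim\log n$, $\max_j\|f_j\|_g\lesssim1$ and $\max_j\|f_j\|_\infty\lesssim\xi$. Then
\[
\|n^{-1}T_n(F)\|_\infty=O_p\big(\sqrt{\log n/A_n}\big).
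\]
\end{proposition}

Let $\psi$ be a vector of $J$ basis functions with span $\Psi_J$, and suppose that $Q=\E\psi(Z_1)\psi(Z_1)'$ is invertible. With $\hat Q=\Pn\psi\psi'$ and a penalty $0<\varsigma\to0$, the ridge estimator is
\[
\hat m=\psi'\hat\theta,\qquad \hat\theta=(\hat Q+\varsigma I)^{-1}\frac1n\sum_{i=1}^n\psi(Z_i)Y_i .
\]
Let $P_{J,n}f=\psi'\hat Q^{-}\Pn(\psi f)$ be the empirical projection, where $\hat Q^-$ is the Moore--Penrose inverse. Its operator norm for the supremum norm is $\|P_{J,n}\|_\infty$. Put
\[
\tilde m=P_{J,n}m_0,\quad \phi=Q^{-1/2}\psi,\quad \zeta_J=\sup_z\|\psi(z)\|,\quad \lambda_J=\|Q^{-1/2}\|,\quad \xi_J=\zeta_J\lambda_J .
\]
Then $\sup_z\|\phi(z)\|\le\xi_J$, and so $J=\E\|\phi(Z_1)\|^2\le\xi_J^2$.

We can now compare Assumption \ref{as:beta} with KM. They take block lengths with $A_{n2,j}\to\infty$ and $A_{n1,j}/A_{n2,j}\to\infty$, and set $A_n^{(1)}=\prod_jA_{n1,j}$. Their Assumptions 2.2(ii) and 2.4(iii) state that, for some $\eta_1,\iota>0$,
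\[
n^{d\eta_1}\frac{A_n}{A_n^{(1)}}\beta(\underline A_{n2};A_n)\to0,\qquad
\xi_J\,\overline A_{n1}^{\,d}\,n^{1/q}(\log n)^{\iota+1/2}\lesssim\sqrt{A_n}.
\]
These imply Assumption \ref{as:beta} with $V=A_n^{(1)}$, $a=\underline A_{n2}$ and any $\xi\in[1,\xi_J]$. We need neither the factor $n^{d\eta_1}$ nor their Assumption 2.4(i)--(ii).

\begin{corollary}\label{co:general}
Let Assumptions \ref{as:basic} and \ref{as:beta} hold with $\xi=\xi_J$. If $\xi_JJ=o(\sqrt n)$ and $\sup_z\|\nabla\phi(z)\|\lesssim n^C$ for some $C$, then
\[
\|\hat m-\tilde m\|_\infty=O_p\big(\xi_J\sqrt{\log n/A_n}+\varsigma\xi_J\lambda_J^2\big).
\]
\end{corollary}

For bounded $g$ and under the normalization $\lambda_J\lesssim1$, this contains KM's Proposition 2.1. Their hypotheses then give the gradient bound and $\xi_JJ\le\xi_J^3=o(\sqrt n)$, and $\varsigma\xi_J\lambda_J^2$ is at most a multiple of their penalty term $\varsigma\zeta_J^2$. Some normalization is implicit in that term: replacing $(\psi,\varsigma)$ by $(c\psi,c^2\varsigma)$ leaves $\hat m$ unchanged but multiplies $\varsigma\zeta_J^2$ by $c^4$.

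\subsection{Optimal uniform rates for spline and wavelet estimators}
The next assumption is KM's Assumption 2.5.

\begin{assumption}\label{as:local}
The density $g$ is bounded away from zero on $R_0$, and $m_0$ belongs to the H\"older space of smoothness $r>0$. The sieve is a tensor product of B-splines of degree $\varrho$, or of interval wavelets of regularity $\varrho$, where $\varrho>\max\{r,1\}$.
\end{assumption}

We keep the standard conventions on which KM also rely. The dimension in each coordinate is of order $J^{1/d}$, knots have bounded mesh ratio, and the tensor B-splines are scaled by $\sqrt J$. An orthogonal change of basis does not alter $\hat m$, so for wavelets we may use the scaling functions of the finest level. We need only the following standard properties (see \cite{Sc07,CDV93} and \cite[Section 6]{CC15}).
\begin{itemize}
\item[(L1)] The basis is indexed by a subset of $\Z^d$. Uniformly in $k$, $\|\psi_k\|_\infty\lesssim\sqrt J$ and the support of $\psi_k$ has measure $O(1/J)$. For a fixed integer $w$, $\psi_k\psi_l\equiv0$ whenever $\|k-l\|_\infty>w$.
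\item[(L2)] The eigenvalues of $\int_{R_0}\psi\psi'$ are bounded away from zero and infinity.
\item[(L3)] Some $m^*\in\Psi_J$ satisfies $\|m_0-m^*\|_\infty\lesssim J^{-r/d}$.
\end{itemize}

\begin{theorem}\label{th:rate}
Let Assumptions \ref{as:basic}, \ref{as:beta} and \ref{as:local} hold with $\xi=\sqrt J$, and let $J^2/n\to0$. Then
\[
\|\hat m-m_0\|_\infty=O_p\Big(\sqrt{\frac{J\log n}{A_n}}+J^{-r/d}+\varsigma\Big).
\]
In particular, if $J\sim(A_n/\log n)^{d/(2r+d)}$ and $\varsigma\lesssim\sqrt{J\log n/A_n}$, then
\[
\|\hat m-m_0\|_\infty=O_p\Big(\Big(\frac{\log n}{A_n}\Big)^{r/(2r+d)}\Big).
\]
\end{theorem}

This contains KM's Theorem 2.1. We have seen that their Assumptions 2.1, 2.2, 2.4 and 2.5 imply ours. They further require $r\ge d$, $J^3\log n/n\to0$ and $\varsigma\{\sqrt{JA_n/\log n}+\sqrt{n/(J\log n)}\}\lesssim1$, which imply our conditions on $J$ and $\varsigma$.

\subsection{Asymptotic normality}
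We return to general sieves and replace $\beta$-mixing by $\alpha$-mixing.

\begin{assumption}\label{as:alpha}
We have $q>4$, and there are sequences $h\le\underline A_n$ and $a\to\infty$, with $a=o(h)$, such that
\[
\frac{A_n}{h^d}\,\alpha(a;A_n)\to0,\qquad
\frac{\xi_J^4h^d\Lambda_n}{A_n}\to0,\qquad\text{where }\Lambda_n=1+\sum_{1\le k\le h}k^{2d-1}\alpha(k;3)^{1-4/q}.
\]
\end{assumption}

KM's Assumption 2.6(i)--(ii) gives both limits, with $h=\overline A_{n1}$ and $a=\underline A_{n2}$. Their (iii) gives $\xi_J^2=o(h)$ and $\xi_J^2h=o(\underline A_n)$, so that $h\le\underline A_n$ and $\xi_J^4=o(\underline A_n)$. Their (iv) is not needed.

Fix $z_1,\dots,z_L\in R_0$ with $\phi(z_l)\ne0$, and let $\Phi$ be the matrix with columns $\phi(z_l)/\|\phi(z_l)\|$. Define
\[
W_n=\sqrt{A_n}\Big(\frac{\hat m(z_l)-m_0(z_l)}{\|\phi(z_l)\|}\Big)_{l\le L},\qquad
\Sigma_J=A_n\Var\{n^{-1}T_n(\phi)\},
\]
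\[
G_J=\kappa\int(\eta^2+\sigma_\varepsilon^2)\phi\phi'g+\Big(\int\sigma_e\Big)\int\eta^2\phi\phi'g^2 .
\]

\begin{theorem}\label{th:clt}
Let Assumptions \ref{as:basic} and \ref{as:alpha} hold. Suppose that $\varsigma\lambda_J^2\sqrt{A_n}\to0$, $\|P_{J,n}\|_\infty=O_p(1)$ and $\sqrt{A_n}\inf_{m\in\Psi_J}\|m_0-m\|_\infty=o(\min_l\|\phi(z_l)\|)$.
\begin{itemize}
\item[(i)] For every $t\in\R^L$, $\E\exp(\mathrm{i}t'W_n)-\exp(-t'\Phi'\Sigma_J\Phi t/2)\to0$.
\item[(ii)] If $g$ is continuous and positive on $R_0$ and $\xi_J^2+\sup_z\|\nabla\phi(z)\|=o(\underline A_n)$, then $\|\Sigma_J-G_J\|\to0$.
\end{itemize}
\end{theorem}

Suppose that (ii) applies and that the eigenvalues of $\Phi'G_J\Phi$ stay away from zero. Passing to subsequences along which this bounded matrix converges, we find that $W_n$, standardized by it, converges to $N(0,I_L)$. This is the conclusion of KM's Theorem 2.2, where the nondegeneracy is tacit. The bias conditions above are their (b), and the penalty condition follows from their (c) when $\lambda_J\lesssim1$. For splines and wavelets, $\sup_z\|\nabla\phi(z)\|\lesssim J^{1/2+1/d}\le\xi_J^4$, so the growth condition in (ii) follows from their Assumption 2.6(iii).

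\section{An example}\label{sec:example}

The hypotheses of KM alone do not allow $\Sigma_J$ to be replaced by $G_J$. Take $d=1$, $A_n=n$, $g=\eta=\sigma_\varepsilon=1$, $m_0=0$, $\varsigma=1/n$ and Gaussian $\varepsilon_i$. Let $e(x)$ be the increment of a two-sided Brownian motion over $[x,x+1]$. This field is $1$-dependent, with $\sigma_e(x)=(1-|x|)_+$. Choose odd $J$ with $J^{100}/n\to1$, and a smooth $\chi$ supported in $[-1/2,1/2]$ with $\int\chi^2=1$ and $\chi(0)\ne0$. Set
\[
\psi_k(z)=\sqrt{2J}\,\chi(Jz-k)\cos(2\pi J^{100}z),\qquad |k|\le(J-1)/2,
\]
and take $L=1$ and $z_1=0$. This basis satisfies (L1) and (L2), so $\|P_{J,n}\|_\infty=O_p(1)$ by Section \ref{ss:rate}. The other hypotheses of KM's Theorem 2.2, and those of Theorem \ref{th:clt}(i), hold with $q=5$, $A_{n1,1}=n^{1/4}$ and $A_{n2,1}=n^{1/8}$.

Here $G_J=3I$. On the other hand, the Riemann--Lebesgue lemma gives $\int\psi_0^2\to1$ and $\int\psi_0(z)\psi_0(z+x/n)\,dz\to\cos(2\pi x)$. By formula \eqref{eq:exact} below,
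\[
\Phi'\Sigma_J\Phi\to2+\int(1-|x|)_+\cos(2\pi x)\,dx=2 .
\]
The statistic in KM's Theorem 2.2 therefore converges to $N(0,2/3)$, not to $N(0,1)$.

\section{Conclusion}\label{sec:conclusion}

Once the sample size is Poisson, random sites are as easy to block as a lattice. This gives a short proof of the optimal uniform rate, with fewer conditions and a larger admissible penalty. We have not treated KM's variance estimator or their model with spatially dependent covariates.

\appendix

\section{Proofs of Proposition \ref{pr:max} and Theorem \ref{th:rate}}\label{app:main}

For each $n$, extend $(S_i,\varepsilon_i)$ to an infinite i.i.d.\ sequence. Let $N$ be Poisson with mean $n$, independent of everything else. Then $\{(S_i,\varepsilon_i):i\le N\}$ is a marked Poisson process, so its restrictions to disjoint sets of sites are independent.

\subsection{Proof of Proposition \ref{pr:max}}

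(Step 1) \emph{A checkerboard.} Choose $h$ with $\prod_j\min(h,A_{n,j})=V$. Then $h\ge V^{1/d}>a$. Each cell $B_\ell=R_n\cap h(\ell+[0,1)^d)$, $\ell\in\Z^d$, has volume at most $V$. The number of nonempty cells is at most $\prod_j(A_{n,j}/h+2)\le3^dA_n/V$. Color the cells by $\ell\bmod2$, so that cells of the same color are at distance at least $h$. As there are $2^d$ colors, it suffices to bound $T_n(F;B)$, where $B$ is the union of the cells of one color. From now on, $\ell$ indexes these cells.

(Step 2) \emph{Independent fields.} Let $e_\ell$ be independent copies of $e$, independent of everything else. Define $T_k^*$ as $T_k$, with $e(S_i)$ replaced by $e_\ell(S_i)$ when $S_i\in B_\ell$. Condition on the sites. By \eqref{eq:finite}, making the values of $e$ at the sites of one cell independent of those in the remaining cells changes their joint law by at most $\beta(a;A_n)$ in total variation. Doing this for each cell in turn and integrating over the sites, we get, for all $t$,
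\[
\Prob(\|T_n(F;B)\|_\infty>t)\le\Prob(\|T_n^*(F;B)\|_\infty>t)+3^d(A_n/V)\beta(a;A_n).
\]
The last term tends to zero. By Markov's inequality, it remains to show that $\E\|T_n^*\|_\infty\lesssim n\sqrt{\log n/A_n}$, where $T_k^*=T_k^*(F;B)$.

(Step 3) \emph{A Poisson sample size.} The summands of $T_k^*$ are i.i.d.\ given the fields, hence exchangeable. For $1\le k\le n$, the mean of the first $n$ summands is the average of the means over all subsets of size $k$. The triangle inequality therefore gives $\E\|T_k^*\|_\infty\ge(k/n)\E\|T_n^*\|_\infty$. Hence
\[
\E\|T_N^*\|_\infty\ge\frac{\E[N1\{N\le n\}]}{n}\,\E\|T_n^*\|_\infty=\Prob(N<n)\,\E\|T_n^*\|_\infty ,
\]
and $\Prob(N<n)\to1/2$. So it suffices to bound $\E\|T_N^*\|_\infty$.

(Step 4) \emph{Independent blocks.} We have $T_N^*=\sum_\ell X_\ell$, where $X_\ell=T_N^*(F;B_\ell)$. Each $X_\ell$ depends only on $e_\ell$ and on the Poisson process in $B_\ell$. The $X_\ell$ are thus independent and centered, and $X_\ell$ has the law of $T_N(F;B_\ell)$. Since the cells are disjoint, Lemma \ref{le:moments} gives
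\[
\max_j\sum_\ell\E X_{\ell j}^2\lesssim\frac{n^2}{A_n}\max_j\|f_j\|_g^2\lesssim\frac{n^2}{A_n},\qquad
\sum_\ell\E\|X_\ell\|_\infty^q\lesssim\frac{A_n}{V}\Big(\frac{\xi nV}{A_n}\Big)^q .
\]
By Lemma \ref{le:indep} and Assumption \ref{as:beta}(ii),
\[
n^{-1}\E\|T_N^*\|_\infty\lesssim\sqrt{\frac{\log n}{A_n}}+\xi\Big(\frac V{A_n}\Big)^{1-1/q}\log n\lesssim\sqrt{\frac{\log n}{A_n}} .
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{th:rate}}\label{ss:rate}

(Step 1) \emph{The design.} By (L1), at most $(2w+1)^d$ basis functions are nonzero at any point. Hence $\zeta_J\le\sup_z|\psi(z)|\lesssim\sqrt J$. Also $\|\psi_k\|_g\lesssim1$ and $\E|\psi_k(Z_1)|\lesssim J^{-1/2}$, uniformly in $k$. As the $Z_i$ are i.i.d.\ and $J^2/n\to0$,
\[
\E\|\hat Q-Q\|_F^2\le\frac{\zeta_J^4}{n}\to0,\qquad
\sum_k\Var(\Pn|\psi_k|)\le\frac{\zeta_J^2}{n}=o(1/J).
\]
By (L2) and the bounds on $g$, the spectrum of $Q$ lies in a fixed compact subinterval of $(0,\infty)$. The first estimate shows that the same is true of $\hat Q+\varsigma I$, with probability tending to one. Both matrices are banded by (L1). Lemma \ref{le:band} and the second estimate now give
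\begin{equation}\label{eq:design}
\|Q^{-1}\|_\infty=O(1),\qquad\|(\hat Q+\varsigma I)^{-1}\|_\infty=O_p(1),\qquad\max_k\Pn|\psi_k|=O_p(J^{-1/2}).
\end{equation}
(The same bounds with $\varsigma=0$ give $\|P_{J,n}\|_\infty=O_p(1)$.)

(Step 2) \emph{The coefficients.} Write the function in (L3) as $m^*=\psi'\theta^*$. Since $\theta^*=Q^{-1}\E[\psi(Z_1)m^*(Z_1)]$ and $\|m^*\|_\infty\lesssim1$, we have $\|\theta^*\|_\infty\lesssim J^{-1/2}$. The definition of $\hat\theta$ gives
\[
(\hat Q+\varsigma I)(\hat\theta-\theta^*)=n^{-1}T_n(\psi)+\Pn\{\psi(m_0-m^*)\}-\varsigma\theta^* .
\]
Apply Proposition \ref{pr:max} with $F=\psi$ to the first term on the right, and (L3) and \eqref{eq:design} to the second. Inverting the matrix by \eqref{eq:design}, we obtain
\[
\|\hat\theta-\theta^*\|_\infty=O_p\big(\sqrt{\log n/A_n}+J^{-1/2}J^{-r/d}+J^{-1/2}\varsigma\big).
\]
Finally, $\|\hat m-m_0\|_\infty\lesssim\sqrt J\,\|\hat\theta-\theta^*\|_\infty+J^{-r/d}$. This proves the first claim, and the second follows by substitution. \qed

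\section{Proofs for general sieves}

\subsection{Linearization}
In both Corollary \ref{co:general} and Theorem \ref{th:clt}, we have $\xi_J^2J/n\to0$. Put $H=\Pn\phi\phi'$ and $U=n^{-1}T_n(\phi)$. For a nonrandom unit vector $u$,
\begin{equation}\label{eq:HU}
\E\|(H-I)u\|^2\le\frac{\xi_J^2}{n},\qquad\E\|H-I\|_F^2\le\frac{\xi_J^2J}{n},\qquad\E\|U\|^2\lesssim\frac J{A_n}.
\end{equation}
The first bound is the variance bound for an i.i.d.\ mean. The second follows by summing it over a basis, and the third is Lemma \ref{le:moments}(i). In particular, $H$ is invertible with probability tending to one, and $\|H^{-1}\|=O_p(1)$.

Write $\hat m=\phi'\hat\gamma$ and $\tilde m=\phi'\tilde\gamma$. The normal equations read
\[
(H+\varsigma Q^{-1})\hat\gamma=n^{-1}\sum_i\phi(Z_i)Y_i=H\tilde\gamma+U .
\]
Multiplying the first equality by $\hat\gamma'$ and using the Cauchy--Schwarz inequality gives $\hat\gamma'H\hat\gamma\le n^{-1}\sum_iY_i^2$. Thus $\|\hat\gamma\|=O_p(1)$. Since $\hat\gamma-\tilde\gamma=H^{-1}(U-\varsigma Q^{-1}\hat\gamma)$, it follows that
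\begin{equation}\label{eq:lin}
\hat\gamma-\tilde\gamma=U-(H-I)H^{-1}U+\Delta,\qquad\|\Delta\|=O_p(\varsigma\lambda_J^2).
\end{equation}

\subsection{Proof of Corollary \ref{co:general}}
By \eqref{eq:HU}, the middle term in \eqref{eq:lin} has norm $O_p(\xi_JJ/\sqrt{nA_n})=o_p(A_n^{-1/2})$. As $\|\phi\|\le\xi_J$, it remains to bound $\sup_z|\phi(z)'U|$. The gradient bound provides a grid of polynomially many points such that every $z$ has a grid point $y$ with $\|\phi(z)-\phi(y)\|\le1$. Replacing $z$ by $y$ costs at most $\|U\|=O_p(\xi_J/\sqrt{A_n})$. Now apply Proposition \ref{pr:max} to the functions $\phi(y)'\phi(\cdot)/\xi_J$, with $y$ in the grid. \qed

\subsection{Proof of Theorem \ref{th:clt}}
Steps 2--4 are Bernstein's blocking method, as in \cite{La03} and KM, shortened by Poissonization. We use two standard covariance inequalities \cite[Propositions 2.5 and 2.6]{FY03}. If $X$ and $X'$ have mixing coefficient $\alpha$, then
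\[
|\Cov(X,X')|\le8\alpha^{1-4/q}\|X\|_{L^q}\|X'\|_{L^{q/3}}.
\]
If instead they are complex and bounded by one, then $|\Cov(X,X')|\le16\alpha$.

(Step 1) \emph{Reduction.} Since $P_{J,n}$ fixes $\Psi_J$ when $H$ is invertible, we then have
\[
\|\tilde m-m_0\|_\infty\le(1+\|P_{J,n}\|_\infty)\inf_{m\in\Psi_J}\|m_0-m\|_\infty .
\]
For a column $u$ of $\Phi$, \eqref{eq:HU} gives
\[
|u'(H-I)H^{-1}U|\le\|(H-I)u\|\,\|H^{-1}U\|=O_p\big(\xi_J\sqrt{J/(nA_n)}\big)=o_p(A_n^{-1/2}).
\]
Put $c_n=\sqrt{A_n}/n$ and $f=t'\Phi'\phi$. By \eqref{eq:lin} and the hypotheses, $t'W_n=c_nT_n(f)+o_p(1)$. Here $\|f\|_g\lesssim1$, $\|f\|_\infty\lesssim\xi_J$, and $c_nT_n(f)$ has variance $t'\Phi'\Sigma_J\Phi t=O(1)$.

(Step 2) \emph{Poissonization and trimming.} By Lemma \ref{le:moments}(i), given $N$,
\[
\E\{T_N(f)-T_n(f)\}^2\lesssim\E|N-n|+\E(N-n)^2/A_n\le\sqrt n+n/A_n=o(c_n^{-2}).
\]
Consider the cubes $B_\ell=y+h\ell+[0,h-2a)^d$, $\ell\in\Z^d$. They are at distance at least $2a$ from each other, and $O(A_n/h^d)$ of them meet $R_n$. If $y$ is uniform on $[0,h)^d$, a given point lies outside all of them with probability at most $2da/h$. We can therefore fix $y$ so that $\E[f(Z_1)^21\{S_1\notin\bigcup_\ell B_\ell\}]\lesssim a/h\to0$. With $X_\ell=c_nT_N(f;B_\ell)$, Lemma \ref{le:moments}(i) gives $\E\{c_nT_n(f)-\sum_\ell X_\ell\}^2\to0$.

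(Step 3) \emph{Near independence.} Take disjoint sets $B$ and $B'$. Consider two events determined by the unordered pairs $(S_i,v_i)$, $i\le N$, with sites in $B$ and in $B'$ respectively. Given the marked Poisson process, the covariance of their indicators is at most the supremum of $\bar\alpha$ over finite subsets of $B\cap R_n$ and $B'\cap R_n$. Their conditional probabilities are independent, so the same bound holds unconditionally. Removing one cube at a time and using \eqref{eq:finite}, we get
\[
\Big|\E e^{\mathrm{i}\sum_\ell X_\ell}-\prod_\ell\E e^{\mathrm{i}X_\ell}\Big|\lesssim\frac{A_n}{h^d}\,\alpha(a;A_n)\to0 .
\]
The off-diagonal estimate in the proof of Lemma \ref{le:moments}(i), restricted to pairs of sites at distance greater than $a$, gives
\[
\Big|\E\Big(\sum_\ell X_\ell\Big)^2-\sum_\ell\E X_\ell^2\Big|\lesssim\int_{|x|>a}|\sigma_e(x)|\,dx\to0 .
\]
Hence $\sum_\ell\E X_\ell^2=t'\Phi'\Sigma_J\Phi t+o(1)$.

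(Step 4) \emph{Lyapunov's condition.} Split $T_N(f;B_\ell)$ over the $O(h^d)$ unit cubes $u+[0,1)^d$, $u\in\Z^d$, that meet $B_\ell$. The pieces are centered and have $L^q$ norm $O(\xi_Jn/A_n)$, by Lemma \ref{le:moments}(ii). For four indices, put
\[
k(u_1,\dots,u_4)=\max_i\min_{j\ne i}\|u_i-u_j\|_\infty\le h+1 .
\]
If this equals $k$, one cube is at distance at least $k-1$ from the other three. By the mixing bound of Step 3, the expected product of the four pieces is then $O((\xi_Jn/A_n)^4\omega_k)$, where $\omega_0=\omega_1=1$ and $\omega_k=\alpha(k-1;3)^{1-4/q}$ for $k\ge2$.

For $k\le h+1$, a quadruple with $k(u_1,\dots,u_4)\le k$ either splits into two pairs of diameter at most $k$, or lies within $3k$ of $u_1$. The number of such quadruples is therefore $O(h^{2d}(k+1)^{2d})$. As $\omega_k$ is nonincreasing, summation by parts gives $\E X_\ell^4\lesssim\xi_J^4h^{2d}\Lambda_n/A_n^2$. Consequently
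\[
\sum_\ell\E X_\ell^4\lesssim\xi_J^4h^d\Lambda_n/A_n\to0 .
\]
The Taylor expansion behind Lyapunov's theorem now gives $\prod_\ell\E e^{\mathrm{i}X_\ell}-\exp(-\sum_\ell\E X_\ell^2/2)\to0$. This proves (i).

(Step 5) \emph{The variance.} For a unit vector $u$, put $f=u'\phi$ and $\rho=f\eta g$, extended by zero outside $R_0$. Expanding the square and changing variables,
\begin{equation}\label{eq:exact}
u'\Sigma_Ju=\frac{A_n}{n}\int f^2(\eta^2+\sigma_\varepsilon^2)g+\frac{n-1}{n}\int\sigma_e(x)\int\rho(z)\rho(z+x/A_n)\,dz\,dx .
\end{equation}
Under the conditions of (ii), $\|f\|_{L^2}\lesssim1$. Fix $x$ and put $y=x/A_n$, so that $\|y\|\lesssim1/\underline A_n$. Let $\omega$ be the modulus of continuity of $\eta g$ on $R_0$. Then
\[
\|\rho(\cdot+y)-\rho\|_{L^2}\lesssim\|y\|\sup_z\|\nabla\phi(z)\|+\omega(\|y\|)+\xi_J\|y\|^{1/2}\to0
\]
uniformly in $u$; the last term accounts for the boundary strip. Dominated convergence in \eqref{eq:exact} gives $u'(\Sigma_J-G_J)u\to0$ uniformly in $u$, which is (ii). \qed

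\section{Auxiliary lemmas}\label{app:lemmas}

\begin{lemma}\label{le:moments}
Let Assumption \ref{as:basic} hold.
\begin{itemize}
\item[(i)] For scalar $f$ and all $k\ge0$, $\E T_k(f)^2\lesssim(k+k^2/A_n)\|f\|_g^2$. Hence $\E T_n(f)^2$ and $\E T_N(f)^2$ are $O(n^2\|f\|_g^2/A_n)$.
\item[(ii)] If $B$ has volume at most $V$, where $V\ge1$, and $\max_j\|f_j\|_\infty\lesssim\xi$, then $\E\|T_N(F;B)\|_\infty^q\lesssim(\xi nV/A_n)^q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each diagonal term is $O(\|f\|_g^2)$. Each off-diagonal term is at most a constant times
\[
\E|f(Z_1)f(Z_2)\sigma_e(S_1-S_2)|\le\E[f(Z_1)^2|\sigma_e(S_1-S_2)|]\le\|f\|_g^2\,\frac{\|g\|_\infty}{A_n}\int|\sigma_e| .
\]
Here we used $2|xy|\le x^2+y^2$, symmetry, and the bound $\|g\|_\infty/A_n$ on the density of $S_2$. The second claim follows from $A_n\lesssim n$ and $\E N^2=n^2+n$.

(ii) Let $N_B$ be the number of the first $N$ sites that lie in $B$. Given $N$ and the sites, Minkowski's inequality bounds the $q$th moment by a constant times $(\xi N_B)^q$. The variable $N_B$ is Poisson with mean $\mu\lesssim nV/A_n$. Finally, $\E N_B^q\lesssim(1+\mu)^q$ and $nV/A_n\gtrsim1$.
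\end{proof}

The next lemma is a variant of a well-known inequality; cf.\ \cite[Lemma 8]{CCK15}.

\begin{lemma}\label{le:indep}
Let $X_\ell$ be finitely many independent centered vectors in $\R^p$. Suppose that $\max_j\sum_\ell\E X_{\ell j}^2\le s^2$ and $\sum_\ell\E\|X_\ell\|_\infty^q\le\Gamma^q$, where $s,\Gamma>0$. Then
\[
\E\Big\|\sum_\ell X_\ell\Big\|_\infty\le2s\sqrt{\log2p}+2\Gamma(1+\log2p).
\]
\end{lemma}

\begin{proof}
Let $\bar X_\ell$ be $X_\ell1\{\|X_\ell\|_\infty\le\Gamma\}$ minus its mean. Then
\[
\sum_\ell\E\|X_\ell-\bar X_\ell\|_\infty\le2\Gamma^{1-q}\sum_\ell\E\|X_\ell\|_\infty^q\le2\Gamma .
\]
Let $0<t\le1/(2\Gamma)$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\E\exp(\pm t\sum_\ell\bar X_{\ell j})\le\exp(t^2s^2)$. Summing over $j$ and the sign, Jensen's inequality gives $\E\|\sum_\ell\bar X_\ell\|_\infty\le t^{-1}\log2p+ts^2$. Take $t=\min\{\sqrt{\log2p}/s,\,1/(2\Gamma)\}$.
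\end{proof}

The last lemma is Demko's bound \cite{De77,DMS84} for an index set in $\Z^d$.

\begin{lemma}\label{le:band}
Let $M$ be a symmetric matrix indexed by a finite subset of $\Z^d$, with spectrum in $[c_1,c_2]\subset(0,\infty)$. Suppose that $M_{kl}=0$ whenever $\|k-l\|_\infty>w$. Then $\|M^{-1}\|_\infty$ is bounded by a constant depending only on $c_1,c_2,w,d$.
\end{lemma}

\begin{proof}
We have $M^{-1}=c_2^{-1}\sum_{t\ge0}(I-M/c_2)^t$. Each row of the $t$th power has at most $(2wt+1)^d$ nonzero entries, each of size at most $(1-c_1/c_2)^t$. The series $\sum_t(2wt+1)^d(1-c_1/c_2)^t$ converges.
\end{proof}

\end{document}
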